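\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\Gap}{\mathrm{gap}}

\begin{document}

\title{Optimal Rates of Approximate Ultrametricity for Random Measures}
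\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spin glasses, ultrametricity, Ghirlanda-Guerra identities, Ruelle Probability Cascades}
\subjclass[2020]{60G57, 60K35, 82B44}

\begin{abstract}
Jagannath showed that random measures on a Hilbert ball which satisfy the Ghirlanda-Guerra identities asymptotically, and whose overlap distributions converge, split into nested clusters whose masses approach a Ruelle Probability Cascade. We prove a non-asymptotic theorem whose only input is the error $\eps$ in the identities. If the overlap distribution has mass $x$ below the lowest level considered, the decomposition and the law of its masses hold with errors that are powers of $\eps^{x}$. The linear dependence of the exponent on $x$ is optimal. Uniformly over all levels and all overlap distributions, the optimal rate of approximation by a tree is $(\log\log(1/\eps)/\log(1/\eps))^2$, up to universal constants. The main step is a power-law form of Panchenko's ultrametricity theorem.
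\end{abstract}
\maketitle

\section{Introduction}

M\'ezard, Parisi, Sourlas, Toulouse and Virasoro \cite{Mez84} described the low temperature Gibbs measure of a mean field spin glass as a tree of pure states with random weights. Panchenko \cite{PanUlt} proved the tree structure for every random measure on a Hilbert ball that satisfies the Ghirlanda-Guerra identities \cite{GG} exactly. A finite system satisfies these identities only approximately. Following Talagrand's construction of pure states \cite{Tal10}, Jagannath \cite{Jag} showed that this is enough. If the identities hold in the limit and the overlap distributions converge, then the measures are \emph{approximately ultrametric}: they are nearly exhausted by nested clusters which determine the overlaps. The masses of the clusters converge to a Ruelle Probability Cascade (RPC).

That theorem is proved by passing to the limit. Its quantitative companion in \cite{Jag} assumes a rate $D(N)$ for the convergence of certain overlap probabilities, including those of non-ultrametric triples, and gives errors that are negative powers of $\log\log\log(1/D(N))$. Chatterjee and Sloman \cite{CS} later built clusters from the three-replica ultrametric inequality alone, and Yim \cite{Yim} made this step quantitative with a polynomial loss. In these results a bound on non-ultrametric triples is an input. Aronow and Lopatto \cite{AL} have identified the overlap structure of unperturbed mixed even $p$-spin models, in the limit of infinitely many spins. We consider the following question.
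\begin{quote}
If the Ghirlanda-Guerra identities hold up to an error $\eps$, how far can the measure be from a Ruelle Probability Cascade?
\end{quote}
We show that above any fixed quantile of the overlap distribution the answer is a power of $\eps$. The exponent has to degenerate near the bottom of the support. We find the order at which it does so, and deduce the sharp uniform rate of approximation by a tree.

The definitions are in Section \ref{sec:defs} and the results are in Section \ref{sec:results}. The proofs are outlined in Section \ref{sec:outline}.

\subsection{The Ghirlanda-Guerra defect}\label{sec:defs}
Let $\mu$ be a random probability measure on the unit ball $\B$ of $\ell_2$. Given $\mu$, draw replicas $\sigma^1,\sigma^2,\ldots$ independently from $\mu$. The symbols $\prob$ and $\E$ refer to all of the randomness. Write $R_{ij}=(\sigma^i,\sigma^j)$ and $R^n=(R_{ij})_{i<j\leq n}$, and let $\zeta$ be the law of $R_{12}$. We give arrays the supremum metric and set $\|f\|=\sup|f|\vee\Lip(f)$. Let
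\[
\cD_n(f,\psi)=\E\Big[f(R^n)\Big(n\psi(R_{1,n+1})-\zeta(\psi)-\sum_{l=2}^n\psi(R_{1l})\Big)\Big].
\]
The Ghirlanda-Guerra identities say that all of these quantities vanish.

\begin{defn}
Let $0<\eps\leq1/2$. We say that $\mu$ has \emph{defect at most $\eps$} if
\[
|\cD_n(f,\psi)|\leq\eps\|f\|\|\psi\|
\]
for all $2\leq n\leq1/\eps$ and all Lipschitz $f$ and $\psi$.
\end{defn}

\begin{rem}\label{rem:aggi}
The Approximate Ghirlanda-Guerra identities of \cite{Jag} require that $\cD_n(f,\psi)\to0$ along a sequence $\mu_N$, for each $n$, bounded Borel $f$ and continuous $\psi$. They imply that the defect tends to zero. Indeed, $|\cD_n(f,\psi)|\leq2n\sup|f|\sup|\psi|$ and the unit balls of $\|\cdot\|$ are compact in the supremum norm, so the convergence is uniform on them for each $n$.
\end{rem}

To treat all overlap levels at once we use the following notion.

\begin{defn}
A \emph{hierarchy} consists of finitely many real \emph{heights} and, for each height, a finite family of disjoint Borel subsets of $\B$, called \emph{clusters}. The only cluster of the lowest height is $\B$, and every other cluster is contained in one of the preceding height. We write $T(\sigma,\tau)$ for the greatest height of a cluster containing both $\sigma$ and $\tau$, and $T_{ij}=T(\sigma^i,\sigma^j)$.
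\end{defn}

We always have $T_{12}\geq T_{13}\wedge T_{23}$. A random hierarchy may depend on $\mu$ and on auxiliary randomness. Replicas are then drawn from $\mu$ conditionally on both.

\subsection{Statement of main results}\label{sec:results}
Throughout, $C$ is a universal constant that may change from line to line, and
\[
K=10^5,\qquad L=\log(1/\eps).
\]
Let $\cA_r=\bigcup_{k\leq r}\N^k$ be the infinitary tree of depth $r$, and let $|\alpha|$ be the depth of a vertex. The definition of an RPC is recalled in the Appendix.

\begin{thm}\label{thm:power}
Let $\mu$ have defect at most $\eps$. Let $-1\leq q_1<\dots<q_r$ and $0<x\leq\zeta[-1,q_1]$, and put
\[
\delta=\eps^{x/K}.
\]
Suppose that $q_{k+1}-q_k\geq\delta$ for $k<r$ and that $y=\zeta[q_r+\delta,1]>0$. Then there are non-random $t_k\in(q_k,q_k+\delta]$ and, on an extension of the probability space, sets $(C_\alpha)_{\alpha\in\cA_r}$ and RPC weights $(v_\alpha)_{\alpha\in\cA_r}$ with parameters $x_k=\zeta[-1,t_k)$, such that the following hold for $1\leq k\leq r$.
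\begin{enumerate}
\item The sets of depth $k$ are disjoint, and each is contained in the set of its parent.
\item The sets determine the overlaps:
\[
\E\sum_{|\alpha|=k}\mu^{\otimes2}\big(C_\alpha^2\cap\{R_{12}\leq q_k\}\big)
+\E\sum_{\substack{|\alpha|=|\beta|=k\\ \alpha\neq\beta}}\mu^{\otimes2}\big((C_\alpha\times C_\beta)\cap\{R_{12}\geq q_k+\delta\}\big)\leq C\delta^3.
\]
\item Their masses are close to the cascade:
\[
\E\sum_{|\alpha|=k}|\mu(C_\alpha)-v_\alpha|\leq C\delta^{y/4}.
\]
\item For every integer $m\geq1/\delta$, the $m$-regular tree nearly exhausts the measure:
\[
\E\sum_{\alpha\in[m]^k}\mu(C_\alpha)\geq1-Ck\delta^{y/4}.
\]
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{Jag}. There the overlap distributions converge, and the $q_k$ are continuity points of the limit with mass on both sides. Thus $x$ and $y$ stay away from zero, and $\delta\to0$ by Remark \ref{rem:aggi}. Markov's inequality turns (1), (2) and (4) into regular approximate ultrametricity, and (3) is a quantitative form of the convergence of the masses. Theorem \ref{thm:power} needs neither a limiting overlap distribution nor a rate $D(N)$.

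The factor $x$ in the exponent is necessary, even along sequences to which \cite{Jag} applies.

\begin{thm}\label{thm:exponent}
Fix $0<x\leq1/60$ and let $\lambda=x\eps^{60x}/2$. For all sufficiently small $\eps$ there is a random measure $\mu$ of defect at most $\eps$, with $\zeta[-1,1/2]\geq x$, such that every random sequence of disjoint sets $(C_i)$ satisfies
\[
\E\Big[1-\sum_i\mu(C_i)+\sum_i\mu^{\otimes2}\big(C_i^2\cap\{R_{12}\leq\tfrac12-\lambda\}\big)
+\sum_{i\neq j}\mu^{\otimes2}\big((C_i\times C_j)\cap\{R_{12}\geq\tfrac12+\lambda\}\big)\Big]\geq\frac{\lambda^2}{9}.
\]
As $\eps\to0$, the overlap distribution converges to the law with mass $x$ at $0$ and mass $1-x$ at $1$.
\end{thm}

In particular, Theorem \ref{thm:power} is false with $\delta=\eps^{1000x}$. We next ask for a bound that does not depend on $\zeta$. Let
\[
U(\eps,\delta)=\sup_\mu\,\inf_T\,\prob(|R_{12}-T_{12}|>\delta),
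\]
where $\mu$ ranges over random measures of defect at most $\eps$ and $T$ over random hierarchies.

\begin{thm}\label{thm:uniform}
For all sufficiently small $\eps$ and all $\eps\leq\delta\leq L^{-3/2}$,
\[
\frac1C\Big(\frac{\log\delta}{\log\eps}\Big)^2\leq U(\eps,\delta)\leq C\Big(\frac{\log\delta}{\log\eps}\Big)^2.
\]
Consequently, up to universal constants,
\[
\inf\{\delta>0:U(\eps,\delta)\leq\delta\}\asymp\Big(\frac{\log\log(1/\eps)}{\log(1/\eps)}\Big)^2.
\]
\end{thm}

Both upper bounds come from an estimate on three replicas. For a triple of points, let $\Top$ be the largest of the three overlaps, and let $\Gap$ be the middle one minus the smallest. The triple is ultrametric exactly when $\Gap=0$. Unless another triple is named, these symbols refer to $(\sigma^1,\sigma^2,\sigma^3)$.

\begin{thm}\label{thm:triple}
Let $\mu$ have defect at most $\eps$. For all $q\in[-1,1]$ and $0<h\leq1$,
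\[
\prob\big(\Top\geq q-h,\ \Gap>20\sqrt h\big)\leq Ch^{-3}\eps^{\zeta[-1,q]/700}.
\]
\end{thm}

We have not optimized the numerical constants or the dependence on $y$, and we do not determine $U(\eps,\delta)$ for $\delta>L^{-3/2}$.

\section{Applications to Spin Glasses}

\subsection{Models on the Hypercube}
Identify $\Sigma_N=\{-1,1\}^N$ with a subset of $\B$ by dividing by $\sqrt N$. Let $H_N$ be any Gaussian process on $\Sigma_N$ with variances at most $DN$, for example a mixed $p$-spin Hamiltonian with an external field. Let $g_p$, $p\geq1$, be centered Gaussian processes with covariances $R_{12}^p$, independent of each other and of $H_N$. For $u=(u_p)\in[1,2]^{\N}$, consider the usual perturbed Gibbs measure \cite[Section 3.2]{PanBook},
\[
G_N^u(\sigma)\propto\exp\Big(H_N(\sigma)+N^{3/8}\sum_{p\geq1}2^{-p}u_pg_p(\sigma)\Big).
\]
The perturbation changes the mean free energy per spin by $O(N^{-1/4})$.

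\begin{cor}\label{cor:spin}
Let $N\geq N_0(D)$. For $u$ outside a set of product Lebesgue measure at most $N^{-1/32}$, the measure $\mu=G_N^u$ has the following properties.
\begin{enumerate}
\item For every $q\in[-1,1]$,
\[
\prob\Big(\Top\geq q,\ \Gap>C\sqrt{\frac{\log\log N}{\log N}}\Big)\leq C(\log N)^3N^{-\zeta[-1,q]/5600}.
\]
\item Its defect is at most $C(\log N)^{-1/2}$, so Theorem \ref{thm:power} applies with this value of $\eps$.
\end{enumerate}
\end{cor}

\begin{rem}
The perturbation controls $\cD_n(f,\psi)$ for monomials $\psi$. The logarithms come from approximating other functions by polynomials. We do not obtain a power of $N$ for the size of the gap in these models.
\end{rem}

\subsection{Organization of Document}
Section \ref{sec:prelim} collects facts about cascades and outlines the argument. Section \ref{sec:inv} proves an invariance principle with an explicit error, and Section \ref{sec:triples} deduces Theorem \ref{thm:triple} from it. The clusters are constructed in Section \ref{sec:clust} and compared with a cascade in Section \ref{sec:casc}. The lower bounds are in Section \ref{sec:opt}, and Corollary \ref{cor:spin} is proved in Section \ref{sec:spin}.

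\section{Preliminaries}\label{sec:prelim}

\subsection{Some properties of cascades}
Let $(v_\alpha)$ be RPC weights with parameters $0<x_1\leq\dots\leq x_r<1$. Given the weights, draw leaves $\alpha^1,\alpha^2,\ldots$ independently according to them. Let $\kappa^*_{ij}$ be the depth of the deepest common ancestor of $\alpha^i$ and $\alpha^j$. We use the following standard facts; see \cite[Chapter 2]{PanBook} and \cite{PY}.

\begin{fact}\label{fact:rpc}
\begin{enumerate}
\item We have $\prob(\kappa^*_{12}<k)=x_k$, and the array $\kappa^*$ satisfies the Ghirlanda-Guerra identities exactly. That is, given $(\kappa^*_{ii'})_{i<i'\leq j}$, the probability that $\kappa^*_{l,j+1}\geq k$, where $l\leq j$, is
\begin{equation}\label{eq:rule}
\frac1j\Big(1-x_k+\#\{i\leq j:i\neq l,\ \kappa^*_{il}\geq k\}\Big).
\end{equation}
\item The leaf weights have the Poisson-Dirichlet law $PD(x_r,0)$. In size-biased order they are $V_j\prod_{i<j}(1-V_i)$, where the $V_j$ are independent $\mathrm{Beta}(1-x_r,jx_r)$ variables.
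\end{enumerate}
\end{fact}

We also need to recover weights from a sample. Let $w_i\geq0$ with $w_\partial=1-\sum_iw_i\geq0$. Make independent draws, each of which has label $i$ with probability $w_i$ and no label with probability $w_\partial$. Let $\hat w_i$ be the frequency of label $i$ in the first $n$ draws. Let $S_\ell$ be the event that the first draw shares a label with none of the draws $2,\ldots,\ell$.

\begin{lem}\label{lem:sample}
For all $\ell\geq2$,
\[
w_\partial+\sum_{w_i\leq1/\ell}w_i\leq e\,\prob(S_\ell)
\quad\text{and}\quad
w_\partial+\E\sum_i|w_i-\hat w_i|\leq\sqrt{\ell/n}+2e\,\prob(S_\ell).
\]
\end{lem}
\begin{proof}
We have $\prob(S_\ell)=w_\partial+\sum_iw_i(1-w_i)^{\ell-1}$ and $(1-1/\ell)^{\ell-1}\geq1/e$, which gives the first bound. For the second, use $\E|w_i-\hat w_i|\leq2w_i$ when $w_i\leq1/\ell$. There are at most $\ell$ other labels, and they contribute at most $\sum\sqrt{w_i/n}\leq\sqrt{\ell/n}$.
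\end{proof}

For the depth $k$ weights of a cascade, \eqref{eq:rule} gives, after averaging over the weights,
\begin{equation}\label{eq:single}
\prob(S_\ell)=\prod_{j=1}^{\ell-1}\Big(1-\frac{1-x_k}{j}\Big)\leq\ell^{-(1-x_k)}.
\end{equation}

\subsection{Outline of Proofs of Main Results}\label{sec:outline}
The geometric idea is Panchenko's \cite{PanUlt}. Suppose that $R_{12}=c$ is the largest overlap of a triple. Replace each of $\sigma^1,\sigma^2$ by many copies with mutual overlaps at most $c$, keeping all the other overlaps. The two groups then have almost the same barycenter, which forces $R_{13}\approx R_{23}$. Panchenko produces the copies one at a time, using the invariance of $\mu$ under tilts by functions of the overlap. We produce all of them with two tilts, and this keeps the losses polynomial.

Consider a tilt that suppresses the overlaps of $\sigma^2$ above $c$ by a factor of about $1/n$. It isolates $\sigma^2$ among $n$ replicas, and it raises probabilities by a factor of at most about $n^{1-x}$. By exchangeability, $\sigma^2$ is one of at most $m$ isolated replicas of a given kind with probability at most $m/n$. Hence $m$ copies of $\sigma^2$ exist except with probability about $mn^{-x}$. This is the source of the exponent.

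We cannot copy $\sigma^1$ in the same way. The copies of $\sigma^2$ depend on $\sigma^1$, and prescribing them would cost a factor exponential in $m$. Instead the second tilt makes $\sigma^1$ have overlap near $c$ with \emph{every} member of a large sample containing them. Any other replica with this property has the correct overlaps with the copies of $\sigma^2$, wherever they are in the sample.

Once triples are controlled, we form clusters around sampled points, and we identify their masses through the sampling rule \eqref{eq:rule}. For the lower bounds we exchange two nearby overlap values in a cascade. This preserves the identities. It also preserves positive definiteness on the heaviest leaves, which carry nearly all of the mass.

\section{A Quantitative Invariance Principle}\label{sec:inv}

\subsection{Tilting around a replica}
For a Lipschitz function $\Psi:[-1,1]\to[0,\infty)$, put
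\[
Z(\sigma)=\int e^{-\Psi((\sigma,\tau))}\mu(d\tau)\leq1,\qquad
\mu_\sigma(d\tau)=\frac{e^{-\Psi((\sigma,\tau))}}{Z(\sigma)}\mu(d\tau).
\]
Under the law $\prob^\Psi$, \emph{tilted around $\sigma^1$}, the pair $(\mu,\sigma^1)$ has its original distribution and the other replicas are drawn independently from $\mu_{\sigma^1}$. For measures satisfying the exact identities, the two expectations below are equal by a case of Panchenko's invariance principle \cite{PanUlt}. To get a polynomial error we use a negative binomial expansion in place of his Taylor expansion.

\begin{prop}\label{prop:inv}
Let $2\leq n\leq Q$ be integers, with $\sup e^\Psi\leq Q$ and $\Lip(\Psi)\leq Q$. Suppose that $|\cD_M(f,\Psi)|\leq\theta\|f\|$ for all $f$ and all $2\leq M\leq Q^3$. If $0\leq\phi\leq1$ and $\Lip(\phi)\leq Q$, then
\[
\Big|\E\phi(R^n)-e^{-\zeta(\Psi)}\E^\Psi\frac{\phi(R^n)}{Z(\sigma^1)}\Big|\leq2Q^7\theta+Ce^{-Q}.
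\]
\end{prop}
\begin{proof}
For $t\in[0,1]$ let $a_l=e^{-t\Psi(R_{1l})}\in[1/Q,1]$, and let $Z_t$ be the normalization $Z(\sigma^1)$ for the function $t\Psi$. Set
\[
\varphi(t)=e^{-t\zeta(\Psi)}\E\Big[\phi(R^n)Z_t^{-n}\prod_{l=2}^na_l\Big],\qquad
g_M=\phi(R^n)\prod_{l=2}^na_l\prod_{l=n+1}^M(1-a_l).
\]
We must bound $|\varphi(0)-\varphi(1)|$. Since $Z_t^{-n}=\sum_{M\geq n}\binom{M-1}{n-1}(1-Z_t)^{M-n}$,
\[
\varphi(t)=e^{-t\zeta(\Psi)}\sum_{M\geq n}\binom{M-1}{n-1}\E g_M.
\]
We may differentiate term by term because $1-a_l\leq1-1/Q$. Writing $\partial_t(1-a_l)=\Psi(R_{1l})-\Psi(R_{1l})(1-a_l)$ and using exchangeability, we get
\[
\partial_t\E g_M=-\E\Big[g_M\sum_{l=2}^M\Psi(R_{1l})\Big]+(M-n)\E\big[g_{M-1}\Psi(R_{1M})\big],
\]
where the last term is absent for $M=n$. As $(M-n)\binom{M-1}{n-1}=(M-1)\binom{M-2}{n-1}$, shifting the index in that term gives
\[
\varphi'(t)=e^{-t\zeta(\Psi)}\sum_{M\geq n}\binom{M-1}{n-1}\cD_M(g_M,\Psi).
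\]

We now absorb the binomial coefficient. The functional $\cD_M(\cdot,\Psi)$ is invariant under permutations of the labels $2,\ldots,M$. So the $M$-th summand equals $\cD_M(f_M,\Psi)$, where
\[
f_M=\sum_{\substack{A\subset\{2,\ldots,M\}\\|A|=n-1}}\phi(R^{\{1\}\cup A})\prod_{l\in A}a_l\prod_{l\in\{2,\ldots,M\}\setminus A}(1-a_l)
\]
and $R^{\{1\}\cup A}$ is the corresponding subarray. Thus $f_M$ is the mean of $\phi(R^{\{1\}\cup A})\one_{|A|=n-1}$ over a random set $A$ that contains each $l$ independently with probability $a_l$. It follows that $0\leq f_M\leq1$. Coupling the random sets for two arrays shows that $\Lip(f_M)\leq Q+MQ$. The terms with $M\leq Q^3$ therefore contribute at most $2Q^7\theta$.

For $M>Q^3$, the mean of $|A|$ is at least $(M-1)/Q\geq2n$. Chernoff's inequality gives $f_M\leq e^{-(M-1)/(8Q)}$. Since $|\cD_M(f_M,\Psi)|\leq MQ\sup f_M$, these terms contribute at most $CQ^5e^{-Q^2/8}\leq Ce^{-Q}$.
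\end{proof}

For a Borel set $\cS$ of arrays, let $\cS^h$ be the set of arrays at distance less than $h$ from $\cS$. We write $\prob(\cS)$ for $\prob(R^n\in\cS)$. Taking $\phi=(1-\mathrm{dist}(\cdot,\cS)/h)_+$ and using $Z\leq1$, we obtain the following.

\begin{cor}\label{cor:inv}
Under the same assumptions, for $h\geq1/Q$,
\[
\prob^\Psi(\cS)\leq e^{\zeta(\Psi)}\big(\prob(\cS^h)+2Q^7\theta+Ce^{-Q}\big).
\]
\end{cor}

\section{Ultrametricity of Triples}\label{sec:triples}
In this section we prove Theorem \ref{thm:triple}. With Corollary \ref{cor:spin} in mind, we assume the identities only for a family of approximate step functions.

\subsection{Statement and choice of parameters}

\begin{defn}
Let $0<h\leq1$. We call $\mu$ \emph{$(\eps,h)$-resolved} if for every real $w$ there is a function $\psi_w:[-1,1]\to[0,1]$ such that
\begin{enumerate}
\item $\psi_w(t)\leq1/L$ for $t\leq w$, and $\psi_w(t)\geq1-1/L$ for $t\geq w+h$;
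\item $\Lip(\psi_w)\leq\eps^{-1/30}$;
\item $|\cD_n(f,\psi_w)|\leq\eps\|f\|$ for all $f$ and all $2\leq n\leq1/\eps$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:triple}
If $\mu$ is $(\eps,h)$-resolved, $q\in[-1,1]$ and $x=\zeta[-1,q]$, then
\[
\prob\big(\Top\geq q-h,\ \Gap>20\sqrt h\big)\leq Ch^{-3}\eps^{x/350}.
\]
\end{prop}

We may assume that $\eps$ is smaller than a universal constant and that $h\geq\eps^{1/30}$, since otherwise the bound is trivial. Put
\begin{gather*}
Q=\lceil\eps^{-1/20}\rceil,\qquad n=\lceil\eps^{-1/70}\rceil,\qquad z=n^{-x/5},\qquad m=\lceil1/h\rceil,\\
n_0=\lceil n/z^2\rceil,\qquad n_1=\lceil n_0/z\rceil,\qquad n_2=nn_1.
\end{gather*}
Then $n_2/z^2\leq4n^3$, and $11n^3\leq Q$ for small $\eps$. Below we use at most $Q$ replicas. Each tilt $\Psi$ satisfies $\sup e^\Psi\leq en_2/z^2\leq Q$. Up to an additive constant, it is a combination of at most two functions $\psi_w$ with coefficients of size at most $\log Q\leq L$. Hence $\Lip(\Psi)\leq Q$, and Corollary \ref{cor:inv} applies with $\theta=2L\eps$. For small $\eps$ we get
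\begin{equation}\label{eq:transfer}
\prob^\Psi(\cS)\leq e^{\zeta(\Psi)}\prob(\cS^h)+Q\eps^{1/2},\qquad Q^2\eps^{1/2}\leq z.
\end{equation}

Fix $-1\leq b\leq c\leq1+h$ with $c\geq q$, let $a=b-20\sqrt h$, and consider the event
\[
E=\{R_{12}\in[c-h,c],\ R_{13}\in[b-h,b],\ R_{23}\leq a\}.
\]
Let $J=[c-3h,c+2h]$. A set $B$ of $m$ indices other than $1$ and $3$ is a \emph{set of copies} if
\[
R_{1i}\in J,\qquad R_{3i}\leq a+2h,\qquad R_{ii'}\leq c+3h\qquad(i\in B,\ i'\in B\setminus\{i\}).
\]
Let $g=g(\mu,\sigma^1,\sigma^3)$ be the conditional probability that $n_0$ further draws from $\mu$ contain a set of copies. We will show that both $\E[\one_E(1-g)]$ and $\E[\one_Eg]$ are small.

\subsection{The first tilt}

\begin{lem}\label{lem:first}
We have $\E[\one_E(1-g)]\leq Cmz$.
\end{lem}
\begin{proof}
Let $s=\log(n/z^2)$, and tilt around $\sigma^2$ with $\Psi=s\psi_c$. Then $\Psi\leq1$ on $[-1,c]$, $\Psi\geq s-1$ on $[c+h,1]$, and $\zeta(\Psi)\leq1+(1-x)s$. Let $\cS$ be the set of arrays on $n+3$ indices such that $E$ holds, $R_{2l}\leq c+h$ for all $l\geq4$, and $\{4,\ldots,n+3\}$ contains no set of copies.

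Let $\Lambda=\{2,4,5,\ldots,n+3\}$, and let $F$ be the set of $l\in\Lambda$ such that
\[
R_{1l}\in[c-2h,c+h],\qquad R_{3l}\leq a+h,\qquad R_{ll'}\leq c+2h\ \text{ for all }l'\in\Lambda\setminus\{l\}.
\]
On $\cS^h$ we have $2\in F$. We also have $|F|\leq m$, because $m$ elements of $F\setminus\{2\}$ would form a set of copies in every array within distance $h$. The replicas in $\Lambda$ are exchangeable, so
\[
\prob(\cS^h)\leq\prob(2\in F,\ |F|\leq m)=\frac{\E[|F|\one_{|F|\leq m}]}{n+1}\leq\frac mn.
\]
By \eqref{eq:transfer},
\begin{equation}\label{eq:first}
\prob^\Psi(\cS)\leq emz^{-2}n^{-x}+z\leq Cmz.
\end{equation}

Now fix $(\mu,\sigma^1,\sigma^2,\sigma^3)$ such that $E$ holds and $Z=Z(\sigma^2)\geq z$. Accept each draw $\tau$ from $\mu$ with probability $e^{-\Psi((\sigma^2,\tau))}$. The accepted draws are independent with law $\mu_{\sigma^2}$, and the mean number of draws needed for $n$ acceptances is $n/Z$. By Markov's inequality, $n_0$ draws suffice except with probability $z$. The probability that one of the first $n$ accepted draws has overlap above $c+h$ with $\sigma^2$ is at most $ne^{1-s}/z=ez$. Therefore
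\[
1-g\leq\prob^\Psi(\cS\mid\mu,\sigma^1,\sigma^2,\sigma^3)+4z.
\]
The density of the law of $(\mu,\sigma^1,\sigma^2,\sigma^3)$ under $\prob^\Psi$ with respect to its law under $\prob$ is $e^{-\Psi(R_{12})-\Psi(R_{23})}/Z^2$. On $E$ this is at least $e^{-2}$, so
\[
\E[\one_E\one_{Z\geq z}(1-g)]\leq e^2\,\prob^\Psi(\cS)+4z.
\]
Finally,
\begin{equation}\label{eq:smallZ}
\prob(E,\ Z<z)\leq e\,\E[e^{-\Psi(R_{12})}\one_{Z<z}]=e\,\E[Z\one_{Z<z}]\leq ez.
\end{equation}
Together with \eqref{eq:first}, this proves the lemma.
\end{proof}

\subsection{A counting lemma}
The next lemma is deterministic, and it is the only place where the proof uses the geometry of Hilbert space. In the \emph{near case} $b\geq c-6h$, put $u=c-8h$. In the \emph{far case} $b<c-6h$, put $u=c-4h$.

Let $I_1$ and $I_2$ be disjoint sets indexing vectors of $\B$. Call $(l,j)\in I_2\times I_1$ a \emph{witness} if
\begin{enumerate}
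\item[(i)] $R_{ll'}\leq c+4h$ for all $l'\in I_2\setminus\{l\}$;
\item[(ii)] $R_{li}\geq u-h$ for all $i\in I_1\setminus\{j\}$;
\item[(iii)] $R_{lj}\in[b-2h,b+h]$;
\item[(iv)] some $B\subset I_1\setminus\{j\}$ of size $m$ has $R_{ij}\leq a+3h$ and $R_{ii'}\leq c+4h$ for all $i\in B$, $i'\in B\setminus\{i\}$.
\end{enumerate}

\begin{lem}\label{lem:count}
Fewer than $m$ indices $l\in I_2$ belong to a witness. In the far case there are fewer than $m$ witnesses.
\end{lem}
\begin{proof}
Suppose that $B'\subset I_2$ consists of $m$ such indices. Take any witness, let $j$ be its second entry, and let $B$ be its set from (iv). Let $\bar\sigma$ and $\bar\sigma'$ be the barycenters of the vectors indexed by $B$ and $B'$. By (i), (iv) and $1/m\leq h$,
\[
\|\bar\sigma\|_{\ell_2}^2\leq c+6h,\qquad\|\bar\sigma'\|_{\ell_2}^2\leq c+6h.
\]
By (ii), each $l\in B'$ has overlap at least $c-9h$ with all but at most one element of $B$. Hence $(\bar\sigma,\bar\sigma')\geq c-11h$, and so $\|\bar\sigma'-\bar\sigma\|_{\ell_2}^2\leq34h$.

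Each $l\in B'$ also has $R_{lj}\geq b-9h$. This follows from (iii) if $(l,j)$ is a witness, and otherwise from (ii) for a witness containing $l$. Thus
\[
(\bar\sigma'-\bar\sigma,\sigma^j)\geq b-a-12h\geq8\sqrt h,
\]
which contradicts the Cauchy-Schwarz inequality. In the far case $b+h<u-h$, so (ii) and (iii) determine $j$ from $l$.
\end{proof}

\subsection{The second tilt}

\begin{lem}\label{lem:second}
We have $\E[\one_Eg]\leq Cmz$.
\end{lem}
\begin{proof}
Let $s_i=\log(n_i/z^2)$ for $i=1,2$, and tilt around $\sigma^1$ with
\[
\Psi=s_1(1-\psi_u)+s_2\psi_{c+2h}.
\]
Then $\Psi\leq2$ on $[u+h,c+2h]$, an interval that contains $J$. Moreover $\Psi\geq s_1-1$ below $u$, and $\Psi\geq s_2-1$ above $c+3h$. Finally $\Psi\leq s_1+1$ on $[-1,c+2h]$ and $\Psi\leq s_2+1$ everywhere. Since $\zeta[-1,c]\geq x$,
\[
e^{\zeta(\Psi)}\leq e^{1+s_2-x(s_2-s_1)}=en_2z^{-2}n^{-x}=en_2z^3.
\]

Take disjoint index sets with $3\in I_1$, $|I_1|=n_1+1$, $1\in I_2$ and $|I_2|=n_2$. Let $\cS$ be the set of arrays such that $R_{13}\in[b-h,b]$, the set $I_1\setminus\{3\}$ contains a set of copies, and
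\begin{equation}\label{eq:univ}
R_{1i}\geq u\ \text{ for }i\in I_1\setminus\{3\},\qquad R_{1l}\leq c+3h\ \text{ for }l\in I_2\setminus\{1\}.
\end{equation}
On $\cS^h$ the pair $(1,3)$ is a witness. Let $\rho=1$ in the near case and $\rho=1/n_1$ in the far case. Exchangeability and Lemma \ref{lem:count} give $\prob(\cS^h)\leq m\rho/n_2$. By \eqref{eq:transfer},
\begin{equation}\label{eq:second}
\prob^\Psi(\cS)\leq em\rho z^3+Q\eps^{1/2}.
\end{equation}

Now fix $(\mu,\sigma^1,\sigma^3)$ with $R_{13}\in[b-h,b]$ and $Z=Z(\sigma^1)\geq z$. On $\{\tau:(\sigma^1,\tau)\in J\}$ we have $\mu_{\sigma^1}\geq e^{-2}\mu$. A draw from $\mu_{\sigma^1}$ can therefore be made as follows. With probability $e^{-2}$, propose a draw $\tau$ from $\mu$, and keep it if $(\sigma^1,\tau)\in J$. If nothing is kept, draw from the normalized remainder of $\mu_{\sigma^1}$.

By Markov's inequality for the waiting time, $n_1$ such draws involve at least $n_0$ proposals except with probability $e^2n_0/n_1\leq e^2z$. Any set of copies among the proposals is kept. Each of the two conditions in \eqref{eq:univ} fails with probability at most $n_ie^{1-s_i}/z=ez$. Hence
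\[
g\leq\prob^\Psi(\cS\mid\mu,\sigma^1,\sigma^3)+13z.
\]
The density of the tilted law of $(\mu,\sigma^1,\sigma^3)$ is $e^{-\Psi(R_{13})}/Z$. In the near case $[b-h,b]\subset[u+h,c]$, and the density is at least $e^{-2}$. In the far case it is at least $e^{-1-s_1}$. In both cases it is at least $e^{-2}\rho z^2$. Using \eqref{eq:second} and $\rho^{-1}z^{-2}\leq Q$, we find
\[
\E[\one_E\one_{Z\geq z}\,g]\leq e^2\rho^{-1}z^{-2}\,\prob^\Psi(\cS)+13z\leq Cmz.
\]
As in \eqref{eq:smallZ}, $\prob(E,\ Z<z)\leq e^2z$. This completes the proof.
\end{proof}

\subsection{Ultrametricity of triples: proofs}

\begin{proof}[Proof of Proposition \ref{prop:triple}]
Lemmas \ref{lem:first} and \ref{lem:second} give $\prob(E)\leq Cmz\leq Ch^{-1}\eps^{x/350}$. Suppose that $\Top\geq q-h$ and $\Gap>20\sqrt h$. After relabeling, $R_{12}\geq R_{13}\geq R_{23}$. Let $c$ be the least point of $q+h\Z$ with $c\geq R_{12}\vee q$, and let $b$ be the least point of $q+h\Z$ with $b\geq R_{13}$. Then $E$ holds for this pair $(b,c)$. There are six labelings and at most $Ch^{-2}$ pairs, so a union bound gives the result.
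\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
The bound is trivial if $h<\eps^{1/60}$. Otherwise the functions $\psi_w(t)=\min\{1,(t-w)_+/h\}$ show that $\mu$ is $(\sqrt\eps,h)$-resolved, and Proposition \ref{prop:triple} applies.
\end{proof}

\section{Hierarchical Clustering}\label{sec:clust}
In this section we construct the clusters. We assume that $\mu$ has defect at most $\eps$, and that $\delta$, $x$ and $q\in[-1,1]$ satisfy
\[
0<\delta\leq1/2,\qquad0<x\leq\zeta[-1,q],\qquad\eps^x\leq\delta^K.
\]

\subsection{Preliminary lemmas}
Put
\[
h_1=\delta^{32},\qquad h_2=22\delta^{16},\qquad\gamma=100\delta^8,\qquad q'=q-h_2.
\]
For $h=h_1$ and for $h=h_2$, the bound in Theorem \ref{thm:triple} is at most $C\delta^{-96+K/700}\leq C\delta^7$. By averaging over translations, choose a translate $\cG$ of $\delta\Z$ such that
\begin{equation}\label{eq:grid}
\zeta\{t:\mathrm{dist}(t,\cG)\leq\gamma\}\leq2\gamma/\delta\leq C\delta^7.
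\end{equation}
Let $[t]$ be the greatest point of $\cG$ that is at most $t$. Call a triple \emph{irregular} if, for some $t\in\cG$, exactly two of its overlaps are at least $t$.

\begin{lem}\label{lem:irreg}
The probability that $(\sigma^1,\sigma^2,\sigma^3)$ is irregular and has $\Top\geq q'$ is at most $C\delta^7$.
\end{lem}
\begin{proof}
An irregular triple either has $\Gap>\gamma\geq20\sqrt{h_2}$ or has an overlap within $\gamma$ of $\cG$. Apply Theorem \ref{thm:triple} with $h=h_2$, and \eqref{eq:grid}.
\end{proof}

The next lemma accounts for the square in Theorem \ref{thm:uniform}.

\begin{lem}\label{lem:low}
If also $\zeta[-1,q)\leq x$, then $\prob(\Top<q')\leq x^2+C\delta^7$.
\end{lem}
\begin{proof}
Let $\chi$ decrease linearly from $1$ to $0$ on $[q-h_1,q]$, and let $f$ do so on $[q',q'+h_1]$. Extend both by constants. Then $f\chi=f$ and $\zeta(f)\leq\zeta(\chi)\leq x$. By symmetry and the definition of $\cD_2$,
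\begin{align*}
\prob(\Top<q')&\leq\E[f(R_{12})\chi(R_{13})\chi(R_{23})]\\
&=\zeta(f)\zeta(\chi)+\cD_2(f,\chi)+\E\big[f(R_{12})(1-\chi(R_{13}))(1-\chi(R_{23}))\big].
\end{align*}
The second term is at most $\eps h_1^{-2}\leq\delta^7$. The last integrand vanishes unless $\Top\geq q-h_1$ and $\Gap>h_2-2h_1\geq20\sqrt{h_1}$. Theorem \ref{thm:triple} with $h=h_1$ bounds its mean by $C\delta^7$.
\end{proof}

\subsection{Construction of the clusters}
We use Yim's shared-pivot construction \cite{Yim}, which builds on the algorithm of Ailon, Charikar and Newman \cite{ACN}. Clusters around sampled points also appear in \cite{Jag}.

Draw $M=\lceil\delta^{-3}\rceil$ pivots $\pi^1,\ldots,\pi^M$ independently from $\mu$. The heights are the points of $\cG\cap(-1-\delta,1]$. For a height $t$, let
\[
j_t(\sigma)=\min\{j:(\sigma,\pi^j)\geq t\},\qquad\min\emptyset=\infty.
\]
The clusters of height $t$ partition the set $\{j_t<\infty\}$. Two of its points lie in the same cluster if they have the same $j_{t'}$ for every height $t'\leq t$. This defines a random hierarchy $T$.

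\begin{prop}\label{prop:clust}
We have
\[
\prob\big(T_{12}\neq[R_{12}],\ T_{12}\vee R_{12}\geq q\big)\leq C\delta^3.
\]
If also $\zeta[-1,q)\leq x$, then $\prob(T_{12}\neq[R_{12}])\leq x^2+C\delta^3$.
\end{prop}
\begin{proof}
Let $\Delta_j=(\sigma^1,\sigma^2,\pi^j)$. Consider the event that every irregular $\Delta_j$ has $\Top<q'$ and that $(\sigma^1,\pi^j)\geq R_{12}$ for some $j$. By Lemma \ref{lem:irreg} and the exchangeability of $\sigma^2,\pi^1,\ldots,\pi^M$, its complement has probability at most $CM\delta^7+1/(M+1)\leq C\delta^3$. Suppose that this event holds and that $T_{12}\neq[R_{12}]$.

If $T_{12}>[R_{12}]$, let $t=T_{12}$ and $j=j_t(\sigma^1)=j_t(\sigma^2)$. If $T_{12}<[R_{12}]$, note that $j_t(\sigma^1)$ is finite for all heights $t\leq R_{12}$. So there is a height $t\leq R_{12}$ with $j_t(\sigma^1)\neq j_t(\sigma^2)$, and we let $j$ be the smaller of these two indices.

In both cases exactly two overlaps of $\Delta_j$ are at least $t$. Hence $\Delta_j$ has $\Top<q'$, and so $t$, $R_{12}$ and $T_{12}$ are all less than $q'$. This proves the first claim. Moreover $\Delta_1$ has $\Top<q'$: either $j=1$, or both $\sigma^1$ and $\sigma^2$ have overlap less than $t$ with $\pi^1$. The second claim now follows from Lemma \ref{lem:low}.
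\end{proof}

\section{Comparison with Ruelle Cascades}\label{sec:casc}
In this section we prove Theorem \ref{thm:power}. If $\delta>1/2$ it holds with empty sets, so assume $\delta\leq1/2$. Apply Section \ref{sec:clust} with $q=q_1$, and let $t_k$ be the least point of $\cG$ greater than $q_k$. The $t_k$ are distinct heights. We have $r\leq2/\delta$ and $x\leq x_1\leq\dots\leq x_r\leq1-y$.

\subsection{The tree of a finite sample}
Let $n=\lceil1/\delta\rceil$, and for distinct $i,j\leq n$ put
\[
\kappa_{ij}=\#\{k:R_{ij}\geq t_k\},\qquad\hat\kappa_{ij}=\#\{k:T_{ij}\geq t_k\}.
\]
Let $\kappa^*$ be the array of $n$ leaves sampled from the RPC with parameters $x_k$. The following is a quantitative form of the reconstruction argument of Baffioni and Rosati \cite{BR}.

\begin{lem}\label{lem:tv}
The laws of $\hat\kappa$ and $\kappa^*$ are within $C\delta$ in total variation.
\end{lem}
\begin{proof}
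By Proposition \ref{prop:clust}, $\prob(\hat\kappa\neq\kappa)\leq Cn^2\delta^3\leq C\delta$. It remains to compare $\kappa$ with $\kappa^*$. Call an array \emph{tree-like} if $\kappa_{ij}\geq\kappa_{il}\wedge\kappa_{jl}$ for all distinct $i,j,l$. By Lemma \ref{lem:irreg},
\begin{equation}\label{eq:treelike}
\prob(\kappa\text{ is not tree-like})\leq Cn^3\delta^7.
\end{equation}

Let $\kappa^j$ be the subarray on the first $j$ indices, and let $p_{l,k}$ be the expression \eqref{eq:rule} evaluated at $\kappa^j$. We claim that for $l\leq j<n$ and $1\leq k\leq r$,
\begin{equation}\label{eq:predict}
\E\big|\prob(\kappa_{l,j+1}\geq k\mid\kappa^j)-p_{l,k}\big|\leq Cn^2\delta^7.
\end{equation}
For $j=1$ the left side vanishes. For $j\geq2$ we may take $l=1$. The left side is then $\cD_j(f,\psi)/j$, where $\psi=\one_{[t_k,1]}$ and $f$ is the sign of the difference, a function of $\kappa^j$. On arguments whose entries are all farther than $\gamma$ from $\cG$, both $f$ and $\psi$ are $1/\gamma$-Lipschitz. Extend these restrictions to $1/\gamma$-Lipschitz functions bounded by $1$. By \eqref{eq:grid}, this changes $\cD_j/j$ by at most $Cn^2\delta^7$. For the extensions, $|\cD_j|\leq\eps\gamma^{-2}\leq\delta^7$. This proves \eqref{eq:predict}.

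A tree-like $\kappa^j$ defines nested partitions of $\{1,\ldots,j\}$ at depths $0,\ldots,r$, with at most $1+nr$ blocks in all. A tree-like extension is specified by the deepest block that $j+1$ joins. Its probability is the probability of a tree-like extension joining that block, minus the corresponding probabilities for the children of the block. For $\kappa^*$ these joining probabilities are the $p_{l,k}$, and $1$ at depth $0$. For $\kappa$ they differ from these values by at most $Cn^3\delta^7$ in mean, by \eqref{eq:treelike} and \eqref{eq:predict}.

Each block occurs in at most two such formulas. So the mean total variation distance between the two extension rules, on the event that $\kappa^j$ is tree-like, is at most $Cn^4r\delta^7$. Coupling the arrays one index at a time gives a total error of at most $Cn^5r\delta^7\leq C\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:power}}
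By Lemma \ref{lem:tv}, we can couple $(\mu,T,\sigma^1,\ldots,\sigma^n)$ with a cascade $(v_\alpha)$ and its sampled leaves $\alpha^1,\ldots,\alpha^n$ so that $\hat\kappa=\kappa^*$ with probability at least $1-C\delta$.

On this event, whenever $\sigma^i$ lies in a cluster of height $t_k$, call that cluster $C_\alpha$, where $\alpha$ is the ancestor of $\alpha^i$ at depth $k$. This labeling is well defined and injective at each depth, since two replicas share a cluster of height $t_k$ exactly when their leaves share an ancestor at depth $k$. Assign $\B$ to the root and the empty set to every remaining vertex. If $\hat\kappa\neq\kappa^*$, let all sets other than the root be empty. Then (1) holds.

Every pair counted in (2) satisfies $T_{12}\neq[R_{12}]$ and $T_{12}\vee R_{12}\geq t_k>q_1$. Hence (2) follows from Proposition \ref{prop:clust}.

For (3), let $\hat v_\alpha$ and $\hat\mu(V)$ denote frequencies in the two samples of size $n$, where $V$ ranges over the clusters of height $t_k$. When $\hat\kappa=\kappa^*$,
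\[
\sum_{|\alpha|=k}|\mu(C_\alpha)-v_\alpha|\leq\sum_{|\alpha|=k}|v_\alpha-\hat v_\alpha|+\sum_V|\mu(V)-\hat\mu(V)|+\Big(1-\sum_V\hat\mu(V)\Big).
\]
Otherwise the left side equals $1$. Apply Lemma \ref{lem:sample}, conditionally on the weights, to both $(v_\alpha)_{|\alpha|=k}$ and $(\mu(V))$, with $\ell=\lceil\sqrt n\rceil$. The event $S_\ell$ is determined by the sampled array. By \eqref{eq:single} and Lemma \ref{lem:tv}, its probability is at most $\ell^{-y}+C\delta$ in both cases. The mean of the left side is therefore at most $C(n^{-1/4}+n^{-y/2}+\delta)\leq C\delta^{y/4}$.

Finally, the path to a vertex of depth $k$ outside $[m]^k$ passes through a vertex whose last coordinate exceeds $m$. That vertex has weight at most $1/m$, because siblings are listed in decreasing order. By Lemma \ref{lem:sample} and \eqref{eq:single}, the vertices of a given depth with weight at most $1/m$ have mean total weight at most $em^{-y}$. Thus $\E\sum_{\alpha\in[m]^k}v_\alpha\geq1-ek\delta^y$, and (4) follows from (3). \qed

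\section{Optimality of the Rates}\label{sec:opt}

\subsection{A cascade with two levels exchanged}

\begin{prop}\label{prop:example}
Let $0<p\leq x\leq1/6$, $\eps\leq1/3$ and $\lambda=x\eps^{60x}/2$. There is a random measure of defect at most $\eps$ such that
\begin{equation}\label{eq:bad}
\prob\big(R_{12}=\tfrac12-\lambda,\ R_{13}=R_{23}=\tfrac12+\lambda\big)\geq\frac{p^2}{2}-3\eps^5.
\end{equation}
Its overlap distribution is within $2\eps^5$ in total variation of the law with masses $x$, $p$, $p$, $1-x-2p$ at $0$, $\frac12-\lambda$, $\frac12+\lambda$, $1$.
\end{prop}
\begin{proof}
Take an RPC with parameters $x,x+p,x+2p$, and define
\[
\vartheta(0)=0,\qquad\vartheta(1)=\tfrac12+\lambda,\qquad\vartheta(2)=\tfrac12-\lambda,\qquad\vartheta(3)=1.
\]
The array $\vartheta(\kappa^*_{ij})$ satisfies the Ghirlanda-Guerra identities exactly, since $\kappa^*$ does. Its entries have the stated four-point law. By \eqref{eq:rule}, it gives probability $p^2/2$ to the event in \eqref{eq:bad}.

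Let $k=\lceil\eps^{-60x}/(6x)\rceil$, so that $2\lambda k\leq1/3$. On the $k$ heaviest leaves, the matrix of values of $\vartheta$ is
\[
(\tfrac12+\lambda)A_1-2\lambda A_2+(\tfrac12+\lambda)I,
\]
where $A_d$ is the indicator matrix of having a common ancestor at depth $d$. The matrix $A_1$ is positive semidefinite and $A_2$ has operator norm at most $k$. So the displayed matrix is the Gram matrix of $k$ unit vectors. Let $\mu$ give each of these vectors the weight of its leaf, and put the remaining mass at the origin.

We bound the remaining mass by comparing with the first $k$ leaves in size-biased order. Let $\beta=x+2p$ and $d=\lfloor1/(6x)\rfloor$. Then $(1-\beta)/\beta\geq d\geq1/(12x)$. By Fact \ref{fact:rpc}, the mean remaining mass is at most
\[
\prod_{j=1}^k\frac{j\beta}{1-\beta+j\beta}\leq\prod_{j=1}^k\frac{j}{j+d}=\binom{k+d}{d}^{-1}\leq\Big(\frac dk\Big)^d\leq\eps^{60xd}\leq\eps^5.
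\]
Hence, for every $n$, the law of $R^n$ is within $n\eps^5$ in total variation of that of $(\vartheta(\kappa^*_{ij}))_{i<j\leq n}$. This gives \eqref{eq:bad} and the claim about $\zeta$. For $2\leq n\leq1/\eps$ and $f,\psi$ bounded by $1$, it also gives
\[
|\cD_n(f,\psi)|\leq(4n+2)(n+1)\eps^5\leq8\eps^3\leq\eps.\qedhere
\]
\end{proof}

\begin{rem}
The last estimate does not use Lipschitz continuity. The lower bounds therefore remain true if the defect is defined with all bounded measurable test functions.
\end{rem}

\subsection{Proofs of Theorems \ref{thm:exponent} and \ref{thm:uniform}}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Take $p=\lambda$ in Proposition \ref{prop:example}. Since $\lambda\geq x\eps/2$, for small $\eps$ we have $\zeta[-1,1/2]\geq x$, and the event in \eqref{eq:bad} has probability at least $\lambda^2/3$. The overlap distribution has the stated limit because $\lambda\to0$.

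On the event in \eqref{eq:bad}, at least one of the following occurs: one of the three replicas lies in no set; $\sigma^1$ and $\sigma^2$ lie in the same set; or $\sigma^3$ and one of $\sigma^1,\sigma^2$ lie in different sets. By a union bound, three times the expectation in the theorem is at least $\lambda^2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Write $\xi=\log\delta/\log\eps$. For small $\eps$ we have $1/L\leq\xi\leq1$ and $\delta\leq1/2$.

For the upper bound, let $x=K\xi$. We may assume that $x\leq1$. Then $\eps^x=\delta^K$. Let $q$ be the least point with $\zeta[-1,q]\geq x$, so that $\zeta[-1,q)\leq x$. Proposition \ref{prop:clust} gives a hierarchy with
\[
\prob(|R_{12}-T_{12}|>\delta)\leq x^2+C\delta^3\leq C\xi^2.
\]

For the lower bound, take $p=x=\xi/600$ in Proposition \ref{prop:example}. Since $\xi\geq1/L\geq\delta^{2/3}$, for small $\eps$ we have $\lambda=x\delta^{1/10}/2>\delta$, and the event in \eqref{eq:bad} has probability at least $x^2/3$. Every hierarchy satisfies $T_{12}\geq T_{13}\wedge T_{23}$. So on this event one of the three pairs has $|R_{ij}-T_{ij}|>\delta$. Hence $U(\eps,\delta)\geq x^2/9$.

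For the last assertion, take $\delta=A(\log L/L)^2$ with $A>0$ fixed. For small $\eps$ this lies in the permitted range, and $\log L\leq\log(1/\delta)\leq2\log L$. Thus $U(\eps,\delta)\leq\delta$ if $A$ is a large universal constant, and $U(\eps,\delta)>\delta$ if $A$ is a small one. Since $U(\eps,\cdot)$ is non-increasing, the assertion follows.
\end{proof}

\section{The proof of Corollary \ref{cor:spin}}\label{sec:spin}

\subsection{The identities for polynomials}
Let $s=N^{3/8}$, and let $\mathcal Z$ be the partition function of $G_N^u$. We use the following estimate \cite[Theorem 3.3]{PanBook}. If $\E|\log\mathcal Z-\E\log\mathcal Z|\leq v$ for all $u\in[0,3]^{\N}$, and $v\leq4^{-p}s^2$, then
\[
\int_1^2\E\big|g_p(\sigma^1)-\E g_p(\sigma^1)\big|\,du_p\leq C(1+\sqrt v).
\]
By the Gaussian Poincar\'e inequality we may take $v=\sqrt{(D+3)N}$. Gaussian integration by parts gives
\[
\E\big[f(R^n)\big(g_p(\sigma^1)-\E g_p(\sigma^1)\big)\big]=-s2^{-p}u_p\,\cD_n(f,t^p).
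\]
Let $d=\lfloor(\log N)/100\rfloor$. For large $N$ the estimate applies to all $p\leq d$. Sum over these $p$ and apply Markov's inequality in $u$. Outside a set of measure at most $N^{-1/32}$, we obtain
\[
|\cD_n(f,t^p)|\leq C_D2^dN^{-3/32}\sup|f|\qquad\text{for all }p\leq d,\ n\geq2\text{ and }f,
\]
where $C_D$ depends only on $D$. Let $P$ be a polynomial of degree at most $d$ with $|P|\leq2$ on $[-1,1]$. Expanding $P$ in Chebyshev polynomials shows that its coefficients have absolute sum at most $C3^d$. Since $6^d\leq N^{1/50}$, for large $N$ every such $P$ satisfies
\begin{equation}\label{eq:poly}
|\cD_n(f,P)|\leq N^{-1/16}\sup|f|.
\end{equation}

\subsection{Polynomial approximation}
By Jackson's theorem, a Lipschitz function $\psi$ on $[-1,1]$ is within $C\Lip(\psi)/d$ of a polynomial of degree at most $d$. With \eqref{eq:poly}, this gives
\[
|\cD_n(f,\psi)|\leq(Cn/d+N^{-1/16})\|f\|\|\psi\|.
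\]
So the defect is at most $C/\sqrt d$, which is (2).

For (1), put $\eps=N^{-1/16}$ and fix $w$ and $0<h\leq1$. Jackson's theorem gives a polynomial $P:[-1,1]\to[0,1]$ of degree at most $C/h$, with $P(t)\leq1/4$ for $t\leq w$ and $P(t)\geq3/4$ for $t\geq w+h$. Let $k=\lceil8\log L\rceil$, and let $\psi_w(t)$ be the probability that a binomial variable with parameters $k$ and $P(t)$ is at least $k/2$. By Hoeffding's inequality, $\psi_w(t)\leq1/L$ for $t\leq w$ and $\psi_w(t)\geq1-1/L$ for $t\geq w+h$.

The function $\psi_w$ is a polynomial of degree at most $Ck/h$. This is at most $d$ if $h$ is a large constant times $\log\log N/\log N$. Markov's inequality for polynomials then gives $\Lip(\psi_w)\leq d^2\leq\eps^{-1/30}$ for large $N$. By \eqref{eq:poly}, $G_N^u$ is $(\eps,h)$-resolved, and Proposition \ref{prop:triple} gives (1). \qed

\section*{Appendix}

\subsection*{Ruelle Probability Cascades}
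We recall the construction from \cite{Rue87,PanBook}. Let $0<x_1<\dots<x_r<1$. For each vertex of $\cA_r$ of depth $k-1$, take an independent Poisson process on $(0,\infty)$ with intensity $x_kt^{-1-x_k}\,dt$, and assign its points to the children of that vertex. Give each leaf a weight proportional to the product of the points along its path, normalized to have total mass $1$. Give every other vertex the total weight of the leaves below it. Relabel the tree so that the children of each vertex are in decreasing order of weight. The result is $(v_\alpha)_{\alpha\in\cA_r}$.

We also allow equal parameters. If $x_k=x_{k-1}$, we omit depth $k$ from the construction, and then reinsert it by passing the whole weight of each vertex of depth $k-1$ to its first child. Fact \ref{fact:rpc} remains true with this convention.

\begin{thebibliography}{99}

\bibitem{ACN}
N.~Ailon, M.~Charikar, and A.~Newman.
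\newblock Aggregating inconsistent information: ranking and clustering.
\newblock {\em J. ACM}, 55(5), Article 23, 2008.

\bibitem{AL}
P.~M. Aronow and P.~Lopatto.
\newblock Overlap structure of mixed even $p$-spin models.
\newblock arXiv:2609.17442, 2026.

\bibitem{BR}
F.~Baffioni and F.~Rosati.
\newblock Some exact results on the ultrametric overlap distribution in mean field spin glass models (I).
\newblock {\em Eur. Phys. J. B}, 17:439--447, 2000.

\bibitem{CS}
S.~Chatterjee and L.~Sloman.
\newblock Average Gromov hyperbolicity and the Parisi ansatz.
\newblock {\em Adv. Math.}, 376:107417, 2021.

\bibitem{GG}
S.~Ghirlanda and F.~Guerra.
\newblock General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity.
\newblock {\em J. Phys. A}, 31:9149--9155, 1998.

\bibitem{Jag}
A.~Jagannath.
\newblock Approximate ultrametricity for random measures and applications to spin glasses.
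\newblock {\em Comm. Pure Appl. Math.}, 70(4):611--664, 2017. arXiv:1412.7076.

\bibitem{Mez84}
M.~M\'ezard, G.~Parisi, N.~Sourlas, G.~Toulouse, and M.~Virasoro.
\newblock Replica symmetry breaking and the nature of the spin glass phase.
\newblock {\em J. Physique}, 45:843--854, 1984.

\bibitem{PanUlt}
D.~Panchenko.
\newblock The Parisi ultrametricity conjecture.
\newblock {\em Ann. of Math. (2)}, 177(1):383--393, 2013.

\bibitem{PanBook}
D.~Panchenko.
\newblock {\em The Sherrington-Kirkpatrick Model}.
\newblock Springer, 2013.

\bibitem{PY}
J.~Pitman and M.~Yor.
\newblock The two-parameter Poisson-Dirichlet distribution derived from a stable subordinator.
\newblock {\em Ann. Probab.}, 25(2):855--900, 1997.

\bibitem{Rue87}
D.~Ruelle.
\newblock A mathematical reformulation of Derrida's REM and GREM.
\newblock {\em Comm. Math. Phys.}, 108(2):225--239, 1987.

\bibitem{Tal10}
M.~Talagrand.
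\newblock Construction of pure states in mean field models for spin glasses.
\newblock {\em Probab. Theory Related Fields}, 148:601--643, 2010.

\bibitem{Yim}
J.-H. Yim.
\newblock A square-root tree-likeness bound from average hyperbolicity.
\newblock arXiv:2609.18023, 2026. The construction used here is in the version titled \emph{A quantitative tree-likeness bound from average hyperbolicity}.

\end{thebibliography}
\end{document}
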